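\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}[predl]{Lemma}
\newenvironment{proof}{\par\noindent\underline{\em Proof:}\quad}{\ $\blacksquare$\par\medskip}
\newcommand{\mA}{\mathcal A}
\newcommand{\bB}{\bar B}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\begin{center}
{\LARGE Classification of integrable long-range XYZ spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all integrable XYZ chains whose pair interactions decay exponentially, or as a power of the distance, with at least two spin components present in the leading tail. The couplings at finite distances are arbitrary, and so is the spin. A summable conserved charge of any degree three or higher exists only for spin $1/2$ and only for three models. These are the Haldane-Shastry chain, the hyperbolic Inozemtsev chain, and the anisotropic chain which arises from the interacting tops with the XXZ $r$-matrix. In particular, the power-law Heisenberg chain is integrable only for the inverse square law, and its XY, XXZ, higher spin and classical versions are never integrable. The proof reduces a conservation law of arbitrary degree to a functional equation on three sites.
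\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we classify the integrable spin chains on the lattice $\mathbb Z$ with Hamiltonians
\begin{equation}\label{H}
H=\sum_{i<j}\Big(J_x(j-i)\,S_i^xS_j^x+J_y(j-i)\,S_i^yS_j^y+J_z(j-i)\,S_i^zS_j^z\Big).
\end{equation}
Here $S^a_i$ are operators of spin $s=\frac12,1,\frac32,\dots$ We also allow $s=\infty$, which stands for classical unit vectors with the Poisson-Lie bracket. The couplings may be real or complex, and $J_a(-r)=J_a(r)$.

\paragraph{Long-range couplings.} Nothing is assumed about the couplings at finite distances. At infinity we require that
\begin{equation}\label{tail}
\lim_{r\to+\infty}\frac{J_a(r)}{N(r)}=g_a\,,\qquad\hbox{at least two of $g_x,g_y,g_z$ are nonzero,}
\end{equation}
where the tail $N(r)$ is of one of two types.
\begin{itemize}
\item[(E)] Exponential tail: $N(r)/N(r+1)\to\la$ with $1<|\la|<\infty$.
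\item[(P)] Power tail: $N(r)=r^{-\al}$ with $\al>1$, and the asymptotics can be differenced twice,
$$r^{\al+2}\big(J_a(r+2)-2J_a(r+1)+J_a(r)\big)\to\al(\al+1)\,g_a\,.$$
\end{itemize}

\paragraph{Conserved charges.} The observables of one site split into multipoles $\mathcal V_0\oplus\mathcal V_1\oplus\dots\oplus\mathcal V_{2s}$, which are the spherical harmonics if $s=\infty$. The elements of $\mathcal V_\ell$ have degree $\ell$ in the spin components. For a finite set of sites $X$ put $\mA_X=\bigotimes_{i\in X}(\mathcal V_1\oplus\mathcal V_2\oplus\dots)$. A {\em charge} is a formal sum of terms of bounded degree such that
\begin{equation}\label{Q}
Q=\sum_XQ_X\,,\qquad Q_X\in\mA_X\,,\qquad \sup_i\sum_{X\ni i}\|Q_X\|<\infty\,.
\end{equation}
Its {\em degree} is the highest degree that occurs. For $s=1/2$ this is the largest number of spins in one term. The range of the terms is not restricted, and $Q$ need not be translation invariant. The charge is {\em conserved} if all components of $[H,Q]$ vanish.

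The Hamiltonian has degree two. We call the chain {\em integrable} if it has at least one conserved charge of degree three or higher. This is a weak requirement, so a negative answer is a strong statement.

\paragraph{Interacting tops and known chains.} Consider the following couplings, where ${\rm Re}\,\kappa>0$:
\begin{equation}\label{list}
\begin{array}{rl}
{\rm(I)}&\displaystyle J_x=J_y=J_z=\frac1{r^2}\,,\\[3mm]
{\rm(II)}&\displaystyle J_x=J_y=J_z=\frac1{\sinh^2\kappa r}\,,\\[3mm]
{\rm(III)}&\displaystyle J_x=J_y=\frac{\cosh\kappa r}{\sinh^2\kappa r}\,,\qquad J_z=\frac1{\sinh^2\kappa r}\,.
\end{array}
\end{equation}
The first is the Haldane-Shastry chain \cite{HS}. The second is due to Inozemtsev \cite{I}, who obtained it from a particular ansatz for the Lax pair.

The third comes from the interacting tops of Grekov, Sechin and Zotov \cite{GSZ}. Two such tops interact through $F^0_{12}(q)=\partial_qr_{12}(q)$, the derivative of a classical $r$-matrix, and (III) is the traceless part of $F^0_{12}$ for the XXZ $r$-matrix, up to a factor. Its versions on a ring are the Fukui-Kawakami and Sechin-Zotov chains \cite{FK,SZ,KL}. In \cite{GSZ} it was proposed to obtain anisotropic chains by freezing the tops at equidistant points, and it was asked which $F^0$ give integrable chains. Chalykh \cite{Ch} and Chalykh and Matushko \cite{CM} then constructed commuting Hamiltonians on a ring for the isotropic chain, and for the elliptic and trigonometric solutions of the associative Yang-Baxter equation. All these results give sufficient conditions. They leave open whether other couplings, other anisotropies or higher spins can be integrable.

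\paragraph{Tests of integrability.} For interactions of finite range the converse question is much better understood. Grabowski and Mathieu \cite{GM} proposed the existence of a three-site charge as a test. Shiraishi \cite{Sh} found a way to exclude local charges of all lengths at once, and this led to classifications of nearest neighbour chains \cite{YCS,SY}; see also \cite{Ho}. We borrow the general plan of these works, which is to reduce a charge of any size to a condition of fixed size. Their arguments start from the terms of $[H,Q]$ with the longest support, and a long-range chain has no such terms. We know of no earlier proof of this kind for interactions of infinite range.

\paragraph{Purpose of the paper} is to prove that the list (\ref{list}) is complete.

\begin{theorem}\label{main}
Let the couplings satisfy (\ref{tail}) with a tail of type {\rm(E)} or {\rm(P)}. The chain (\ref{H}) has a conserved charge of degree three or higher if and only if $s=1/2$ and the couplings are {\rm(I)}, {\rm(II)} or {\rm(III)}, up to a common factor and a permutation of the axes. The ``only if'' part remains true when an arbitrary bounded site-dependent magnetic field is added to $H$.
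\end{theorem}

Thus the exchange operator of the interacting tops is the only integrable anisotropic one in this class, and no chain in the class is integrable for higher or classical spins.

The proof uses the tail as a probe. Two distant groups of sites exchange energy through it, and a conserved charge has to survive this exchange. In Section 2 we turn this into an identity for the part of $Q$ of highest degree. Section 3 treats exponential tails and anisotropic power tails. Section 4 treats isotropic power tails, for which the leading term of the identity vanishes. In Section 5 we give the charges of the three models and list some consequences.

\section{Symbols and distant clusters}

\subsection{Symbols}

Regard $S_i^x,S_i^y,S_i^z$, also written $x_i,y_i,z_i$, as commuting variables with the bracket $\{S_i^a,S_j^b\}=\delta_{ij}\sum_c\epsilon^{abc}S_i^c$. Impose $x_i^2+y_i^2+z_i^2=0$. For finite $s$, also set to zero all monomials of degree $2s+1$ in the variables of one site. The resulting Poisson algebra is the graded algebra associated with the filtration of the observables by degree. Its polynomials of degree $\ell$ on one site form $\mathcal V_\ell$. For $s=1/2$ it consists of the multilinear polynomials.

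A {\em symbol} of degree $n$ is a formal sum $F=\sum_XF_X$ of homogeneous elements $F_X\in\mA_X$ of degree $n$, with no condition on their growth. The bracket of two symbols is well defined, since each of its components is a finite sum. The derivation $D=\{H,\cdot\,\}$ raises the degree by one:
\begin{equation}\label{D}
Dx_i=\sum_{j\ne i}\big(J_z(i-j)\,y_iz_j-J_y(i-j)\,z_iy_j\big)\,,
\end{equation}
and cyclically in $x,y,z$.

Let $Q$ be a conserved charge of degree $k\ge3$ and let $q\neq0$ be its part of degree $k$. The part of $[H,Q]$ of degree $k+1$ is proportional to $Dq$, so
\begin{equation}\label{Dq}
Dq=0\,.
\end{equation}
A magnetic field does not contribute in this degree. In Sections 2--4 we use only (\ref{Dq}) and the bound (\ref{Q}) for $q$.

Give the variable $S_i^a$ the {\em parity} $a$ in the group $\mathbb Z_2\times\mathbb Z_2=\{0,x,y,z\}$, where $x+y=z$. Parity is additive under products and brackets, and $H$ has parity $0$. So we may assume that $q$ has a definite parity $\chi$. Rotation invariant symbols have parity $0$.

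For a function $f$ on $\mathbb Z$ put $S^a(f)=\sum_if(i)S_i^a$, and let $S^0(f)=0$. We need the symbols
\begin{equation}
S^a=\sum_iS_i^a\,,\qquad d^a=\sum_i i\,S_i^a\,,\qquad B^a=\sum_i\la^{i}S_i^a\,,\qquad \bB^a=\sum_i\la^{-i}S_i^a\,.
\end{equation}
In case (P) we put $\la=1$, so that $B^a=\bB^a=S^a$.

\begin{lemma}\label{inj}
Let $X\neq\emptyset$. An element of $\mA_X$ vanishes if it commutes with $S^x$, $S^y$ and $d^x$, or, in case {\rm(E)}, if it commutes with $B^x$ and $B^y$.
\end{lemma}
\begin{proof}
The numbers $i\in X$ are distinct, and so are the numbers $\la^{2i}$ in case (E). By the Vandermonde determinant, each of the two families generates the Lie algebra spanned by all $S_i^a$ with $i\in X$. This algebra has no invariants in $\mA_X$.
\end{proof}

\subsection{Two clusters}

Fix finite sets $U,V\subset\mathbb Z$, and let $R$ be large. We regard the component of a symbol on $U\cup(V+R)$ as an element of $\mA_U\ot\mA_V$. In this way a symbol becomes an $R$-dependent symbol on two copies of $\mathbb Z$, and brackets are preserved. It splits into parts of definite bidegree. {\em All limits and estimates below refer to $R\to\infty$ with $U$ and $V$ fixed}, so they take place in finite-dimensional spaces. We write $N=N(R)$.

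The Hamiltonian becomes $H\ot1+1\ot H+K$, where
\begin{equation}\label{K}
K=\sum_a\sum_{i,j}J_a(R+j-i)\,S_i^a\ot S_j^a=N\sum_ag_a\,B^a\ot\bB^a+o(N)\,.
\end{equation}
Accordingly $D$ becomes $D_1+D_2+\ad K$, where $D_1=D\ot1$ and $D_2=1\ot D$. In case (P) we have the more precise expansions
\begin{align}
J_a(R+j-i)&=J_a(R)+\al g_a\frac NR\,(i-j)+o(N/R)\,,\label{e1}\\
J_a(R+j-i)&=(\hbox{terms free of $i$ or free of $j$})-\al(\al+1)g_a\frac N{R^2}\,ij+o(N/R^2)\,.\label{e2}
\end{align}

The symbol $q$ becomes
\begin{equation}
q\ot1+1\ot q'+w\,,\qquad w=w_1+\dots+w_{k-1}\,,
\end{equation}
where $q'$ is the translate of $q$ by $R$ and $w_m$ has bidegree $(k-m,m)$. By (\ref{Q}), $q'$ is bounded and each component of $w$ is summable in $R$. There are countably many components, so a combination of their norms with suitable positive weights is also summable. Hence there is a sequence $R\to\infty$ along which
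\begin{equation}
w=o(1/R)
\end{equation}
in all components. From now on $R$ runs over this sequence or a subsequence.

\begin{predl}\label{two}
For $1\le m\le k-1$
\begin{equation}\label{wm}
D_1^mw_m=(-1)^mD_2^{m-1}\{K,q\ot1\}+o(N/R)\,.
\end{equation}
Moreover,
\begin{equation}\label{star}
\sum_a\sum_{i,j}J_a(R+j-i)\Big(\{S_i^a,q\}\ot D^{k-1}S_j^a-(-1)^kD^{k-1}S_i^a\ot\{S_j^a,q'\}\Big)=o(N/R)\,.
\end{equation}
\end{predl}
\begin{proof}
We have $\{K,w\}=o(N/R)$. Up to this error, the parts of (\ref{Dq}) of mixed bidegree are
$$
D_1w_1=-\{K,q\ot1\}\,,\qquad D_1w_m=-D_2w_{m-1}\ \ (1<m<k)\,,\qquad D_2w_{k-1}=-\{K,1\ot q'\}\,.
$$
Since $D_1$ and $D_2$ commute, (\ref{wm}) follows by induction. Now apply $D_2$ to (\ref{wm}) with $m=k-1$, apply $D_1^{k-1}$ to the last equation, and compare. This gives (\ref{star}).
\end{proof}

The unknown $w$ does not appear in (\ref{star}). Let $\mu$ be a linear functional on some $\mA_V$ which vanishes on all parities except $a$, and put $b=a+\chi$. Applying $\mu$ to the second factor of (\ref{star}) we get
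\begin{equation}\label{mu}
\{S^a(f_R),q\}=(-1)^kD^{k-1}S^b(h_R)+o(N/R)\,,
\end{equation}
\begin{equation}\label{fh}
f_R(i)=\sum_{j\in V}J_a(R+j-i)\,\mu\big(D^{k-1}S_j^a\big)\,,\qquad
h_R(i)=\sum_{j\in V}J_b(R+j-i)\,\mu\big(\{S_j^b,q'\}\big)\,.
\end{equation}
For $b=0$ we put $h_R=0$. The numbers $\mu(\{S_j^b,q'\})$ are bounded, and after passing to a subsequence we may assume that they converge.

\section{Exponential tails and anisotropic power tails}

In this Section the tail is of type (E), or it is of type (P) and the functions $J_x,J_y,J_z$ are not all the same. We label the axes so that $g_xg_y\ne0$. In case (P) we also arrange that
\begin{equation}\label{aniso}
J_x\not\equiv J_z\,,\qquad J_y\not\equiv J_z\,.
\end{equation}
This is possible: if two of the three functions coincide, their common $g_a$ is nonzero by (\ref{tail}), and we call their axes $x$ and $y$.

Put $G^a=B^a$ and $\vf=\la^R$ in case (E). Put $G^a=d^a$ and $\vf=R$ in case (P). Then $|\vf|\to\infty$, and on two clusters $G^a$ becomes
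\begin{equation}\label{G}
G^a\ot1+\vf\cdot1\ot B^a\qquad\big(\hbox{plus $1\ot d^a$ in case (P)}\big)\,.
\end{equation}

\subsection{Action of the charge on one-site symbols}

\begin{lemma}\label{nonzero}
For $a=x,y$ and all $n\ge1$ the symbols $D^nB^a$ and $D^n\bB^a$ are nonzero. In case {\rm(P)} also $\{S^a,D^nS^a\}\ne0$.
\end{lemma}
\begin{proof}
Take $V=\{0\}$. In case (E) the coefficient of $z_0$ in the second factor of $D^nB^x$ equals $-\la^RN\,(g_yD^{n-1}B^y+o(1))$. The same holds, up to sign, with $x$ and $y$ interchanged. The claim for $B^a$ follows by induction, and the claim for $\bB^a$ by the reflection $i\to-i$.

In case (P) let $A=\ad S^x$, and let $W$ be a word in the letters $A$ and $D$ which contains $D$. Consider the coefficient of $x_0$ in the second factor of $W(S^x)$, to first order in $K$. The summand $1\ot x_0$ of $S^x$ does not contribute, because $\ad K$ turns $x_0$ into $y_0$ or $z_0$, and $A$ preserves their span. So this coefficient is $g_xN\,W'(S^x)+o(N)$, where $W'$ is the sum of the words obtained from $W$ by replacing one letter $D$ with $A$. Thus $W(S^x)=0$ implies $W'(S^x)=0$, and the same is true for sums of words.

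Suppose that $AD^nS^x=0$ and apply this rule $n-1$ times. Since $AS^x=0$, we get $A^nDS^x=0$. But
$$DS^x=\sum_{i<j}(J_z-J_y)(j-i)\,(y_iz_j+z_iy_j)$$
is nonzero by (\ref{aniso}), and $A^2$ acts on it as $-4$. This is a contradiction. The case $a=y$ is the same.
\end{proof}

\begin{predl}\label{action}
The parity $\chi$ is $0$ or $z$. For $a=x,y$ there are constants $\ga_a\ne0$ and $\ga_a'$, with $\ga'_a=0$ in case {\rm(E)}, such that
\begin{align}
\{B^a,q\}&=\ga_a\,D^{k-1}B^{a+\chi}\,,\label{qB}\\
\{G^a,q\}&=\ga_a\,D^{k-1}G^{a+\chi}+\ga'_a\,D^{k-1}B^{a+\chi}\,.\label{qG}
\end{align}
\end{predl}
\begin{proof}
{\bf 1.} Let $b=a+\chi$. By Lemma \ref{nonzero} we can choose $\mu$ in (\ref{mu}) so that $\mu(D^{k-1}\bB^a)=1$. Then $f_R(i)/N\to g_a\la^i$ and $h_R(i)/N\to\eta\la^i$ for some $\eta$. This gives (\ref{qB}) with $\ga_a=(-1)^k\eta/g_a$. If $b=0$, then $\ga_a=0$.

In case (E) the identity (\ref{qG}) is the same as (\ref{qB}). In case (P) the expansion (\ref{e1}) gives
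$$
f_R(i)=f_R(0)+\al g_a\frac NR\,i+o(N/R)\,,\qquad h_R(i)=h_R(0)+\al\eta\frac NR\,i+o(N/R)\,.
$$
Substitute this and (\ref{qB}) into (\ref{mu}). We find that $\{d^a,q\}-\ga_aD^{k-1}d^b$ is a limit of scalar multiples of $D^{k-1}S^b$. So it is such a multiple, which is (\ref{qG}).

\noindent{\bf 2.} Suppose that $\ga_x=0$. Take $V=\{0\}$ and consider the part of (\ref{qG}) of bidegree $(k-1,1)$ for $a=x$. It reads
$$\vf\,\{1\ot x_0,w_1\}+\{G^x\ot1,w_1\}=O(N)\,.$$
Both brackets preserve the part of $w_1$ which contains $y_0$ and $z_0$, and $\ad x_0$ is invertible on it. So this part is $O(N/\vf)=o(N)$. The coefficient of $y_0$ in (\ref{wm}) with $m=1$ now gives $\{B^y,q\}=0$. Also $\{B^x,q\}=0$ by (\ref{qB}).

In case (E) Lemma \ref{inj} gives $q=0$. In case (P) the symbol $q$ is rotation invariant, so $\chi=0$. The bracket of (\ref{qG}) with $S^x$ gives $\ga'_x\{S^x,D^{k-1}S^x\}=0$, whence $\ga_x'=0$ by Lemma \ref{nonzero}. So $q$ commutes with $d^x$, and again $q=0$.

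Therefore $\ga_x\ne0$, and in particular $\chi\ne x$. In the same way $\ga_y\ne0$ and $\chi\ne y$.
\end{proof}

\subsection{Reduction to three sites}

Applying $D$ to $\{\bB^a,B^a\}=0$, we see that the symbol
\begin{equation}
Y^a=\{\bB^a,DB^a\}=\{B^a,D\bB^a\}
\end{equation}
is well defined. Apply $D$ to both expressions and add. This gives
\begin{equation}\label{DY}
2\,DY^a=\{\bB^a,D^2B^a\}+\{B^a,D^2\bB^a\}\,.
\end{equation}
Let $C(r)=\frac12(\la^r+\la^{-r})$. From (\ref{D}) we have $DB^x=\sum_{i\ne j}(\la^iJ_z-\la^jJ_y)\,y_iz_j$, and hence
\begin{equation}\label{Y}
Y^x=2\sum_{i<j}\big(A_y(j-i)\,y_iy_j+A_z(j-i)\,z_iz_j\big)\,,\qquad A_y=J_y-CJ_z\,,\quad A_z=J_z-CJ_y\,.
\end{equation}
The symbol $Y^y$ is obtained by interchanging $x$ and $y$.

Let $p=x+\chi$, so that $p$ is $x$ or $y$. The sign $\doteq$ will mean equality in case (E), and equality modulo rotation invariant symbols in case (P).

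\begin{predl}\label{low}
We have
\begin{equation}\label{R2}
g_xY^x\doteq g_pY^p\,.
\end{equation}
If $\chi=0$ or $\{S^z,q\}=0$, then also
\begin{equation}\label{R3}
-g_x\{B^x,D^2\bB^x\}\doteq g_p\Big((k-3)\,DY^p+\{\bB^p,D^2B^p\}\Big)\,.
\end{equation}
\end{predl}
\begin{proof}
We evaluate (\ref{qG}) on two clusters and eliminate $w$ by means of (\ref{wm}).

\noindent{\bf 1.} First we bound $w$. Let $\Pi=0$ in case (E). In case (P) let $\Pi$ be the rotation equivariant projection of the second factor onto its invariants. In both cases $\ad B^x$ and $\ad B^y$, acting on the second factor, vanish on the image of $\Pi$ and have no common kernel in $\ker\Pi$. In mixed bidegree the right side of (\ref{qG}) is $O(\vf N)$. So (\ref{G}) and (\ref{qG}) for $a=x,y$ give
\begin{equation}\label{b1}
(1-\Pi)w=O\big(|N|+\|w\|/|\vf|\big)\,.
\end{equation}
In case (E) it follows that $w=O(N)$. In case (P) apply $\Pi$ to (\ref{qB}) and (\ref{qG}). The bracket of $d^a$ with an invariant has no invariant part, so
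$$
\{S^a\ot1,\Pi w\}=O(N)\,,\qquad\{d^a\ot1,\Pi w\}=O\big(RN+\|(1-\Pi)w\|\big)\,.
$$
By Lemma \ref{inj} and (\ref{b1}), $w=O(RN)$. Thus in both cases
\begin{equation}\label{b2}
(1-\Pi)w=O(N)\,.
\end{equation}

\noindent{\bf 2.} Let $m=2$ or $3$, and $m<k$. Take the part of (\ref{qG}) of bidegree $(k-m,m)$ for $a=x$, and apply $(1-\Pi)D_1^m$ to it.

On the left side the term $\{G^x\ot1,w_m\}$ contributes $O(N)$ by (\ref{b2}). The term $\{1\ot d^x,w_m\}$, present in case (P), contributes $O(N)$ by (\ref{wm}). By (\ref{wm}) and (\ref{K}), the remaining term is $1-\Pi$ applied to
\begin{equation}\label{lhs}
(-1)^m\vf N\sum_bg_b\,\{B^b,q\}\ot\{B^x,D^{m-1}\bB^b\}+o(\vf N)\,.
\end{equation}

On the right side only the terms which contain $\vf$ and exactly one $K$ are of order $\vf N$. Before we select the bidegree they sum to
$$
\ga_x\,\vf\sum_{t=0}^{k-2}(D_1+D_2)^{k-2-t}\{K,1\ot D^tB^p\}\,.
$$
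So the right side is $1-\Pi$ applied to
\begin{equation}\label{rhs}
\ga_x\,\vf N\sum_bg_b\,D^{k-1}B^b\ot\sum_{t=0}^{m-1}\binom{k-2-t}{m-1-t}D^{m-1-t}\{\bB^b,D^tB^p\}+o(\vf N)\,.
\end{equation}

Compare the terms whose first factor has parity $p$. These are $b=x$ in (\ref{lhs}) and $b=p$ in (\ref{rhs}). By (\ref{qB}) both have the first factor $\ga_xD^{k-1}B^p\ne0$. The term $t=0$ vanishes, and we obtain
$$
(-1)^mg_x\{B^x,D^{m-1}\bB^x\}\doteq g_p\sum_{t=1}^{m-1}\binom{k-2-t}{m-1-t}D^{m-1-t}\{\bB^p,D^tB^p\}\,.
$$
For $m=2$ this is (\ref{R2}). For $m=3$ this is (\ref{R3}), provided that $k\ge4$.

\noindent{\bf 3.} Let $k=3$. Divide the part of (\ref{star}) of parity $(p,x)$ by $N$ and use (\ref{qB}). This gives
$$g_p\{\bB^p,q'\}\to-g_x\ga_xD^2\bB^x\,.$$
A translation multiplies $B^x$ and $B^p$ by the same number, so (\ref{qB}) holds for $q'$ as well: $\{B^x,q'\}=\ga_xD^2B^p$. The bracket $\{\bB^p,B^x\}$ is $0$ if $\chi=0$ and $-S^z$ if $\chi=z$. By assumption it commutes with $q'$, and therefore $\{\bB^p,\{B^x,q'\}\}=\{B^x,\{\bB^p,q'\}\}$. The limit of this equality is (\ref{R3}).
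\end{proof}

We can now eliminate the degree $k$.

\begin{predl}\label{crit}
$DY^x\doteq0$.
\end{predl}
\begin{proof}
If $\chi=0$, then $p=x$, and (\ref{R3}) together with (\ref{DY}) gives $(k-1)DY^x\doteq0$.

Let $\chi=z$, so that $p=y$. In case (P) we have $C=1$, and (\ref{R2}) says that for all $i<j$ the form
$$g_x(J_y-J_z)(y_iy_j-z_iz_j)-g_y(J_x-J_z)(x_ix_j-z_iz_j)$$
is rotation invariant. It is traceless, so it vanishes, which contradicts (\ref{aniso}).

In case (E) the coefficients of $y_iy_j$ and $x_ix_j$ in (\ref{R2}) give $J_x=J_y=CJ_z$. Hence $g_x=g_y$, $Y^x=Y^y$, and $H$ is invariant under rotations about the $z$ axis. If $\{S^z,q\}\ne0$, this symbol has parity $0$ and satisfies (\ref{Q}) and (\ref{Dq}), so we may use it in place of $q$. Otherwise (\ref{R3}) holds. The rotation through $\pi/2$ about the $z$ axis gives the same relation with $x$ and $y$ interchanged. Adding the two and using (\ref{DY}) we get $(k-1)(DY^x+DY^y)=0$.
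\end{proof}

\subsection{Solution of the functional equation}

For distinct sites $i,j,l$ the coefficient of $x_iy_jz_l$ in $\frac12DY^x$ is
\begin{equation}\label{E}
\begin{split}
E(i,j,l)={}&J_y(i-j)A_z(i-l)-J_z(i-l)A_y(i-j)\\
&-J_x(i-j)A_z(j-l)+J_x(i-l)A_y(j-l)\,.
\end{split}
\end{equation}

\begin{predl}\label{sec3}
Case {\rm(P)} is impossible. In case {\rm(E)} we have $s=1/2$, and the couplings are proportional to {\rm(II)} or {\rm(III)}.
\end{predl}
\begin{proof}
{\bf 1.} In case (P), $A_y=-A_z=J_y-J_z$. An invariant trilinear form in three spins is a multiple of their triple product, so Proposition \ref{crit} gives $E(i,j,l)+E(i,l,j)=0$. But
$$E(R,j,l)/N\to2g_x\,(J_y-J_z)(j-l)\,,$$
which is symmetric in $j$ and $l$. Hence $J_y\equiv J_z$, contrary to (\ref{aniso}).

\noindent{\bf 2.} In case (E), $E=0$. Put $L_R=\frac12\la^RN$. For fixed $j$,
$$
J_a(R-j)=N(g_a\la^j+o(1))\,,\qquad A_y(R-j)=-L_R(g_z+o(1))\,,\qquad A_z(R-j)=-L_R(g_y+o(1))\,.
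$$
So for every $r\ne0$ the equation $E(R,0,r)=0$ becomes
$$
L_R\big(g_z^2\la^r-g_y^2+o(1)\big)=g_x\big(A_z(r)-\la^rA_y(r)\big)+o(1)\,.
$$
Choosing $r$ with $g_z^2\la^r\ne g_y^2$, we see that $L_R$ has a finite limit $L$. Now use the limiting equation for $r$ and for $-r$. Since $A_y$ and $A_z$ are even functions, they must be constant:
$$
A_y=-u\,,\qquad A_z=-v\,,\qquad u=Lg_z^2/g_x\,,\qquad v=Lg_y^2/g_x\,.
$$
Solving (\ref{Y}) for the couplings we get
\begin{equation}\label{sol}
J_y=\frac{u+vC}{C^2-1}\,,\qquad J_z=\frac{v+uC}{C^2-1}\,.
\end{equation}
As $J_y\not\equiv0$, we have $L\ne0$ and hence $v\ne0$. The equation $E=0$ now reads
$$v\,(J_x-J_y)(i-j)=u\,(J_x-J_z)(i-l)\,.$$
Letting $l\to\infty$ gives $J_x=J_y$, and then $u\,(J_x-J_z)=0$.

Write $C=\cosh\beta r$ with ${\rm Re}\,\beta>0$. If $u=0$, then (\ref{sol}) is (III) with $\kappa=\beta$. If $u\ne0$, then $J_z=J_y$, so $u=v$ and $J_a=u/(C-1)$. This is (II) with $\kappa=\beta/2$.

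\noindent{\bf 3.} It remains to determine the spin. We have
$$Y^x=-u\,(S^y)^2-v\,(S^z)^2+\sum_i\big(u\,y_i^2+v\,z_i^2\big)\,.$$
In both models $D$ annihilates the first two terms. The last sum is $v\sum z_i^2$ for (III) and $-u\sum x_i^2$ for (II). For $s\ge1$
$$D\sum_iz_i^2=2\sum_{i\ne j}J_x(i-j)\,(x_iz_i\,y_j-y_iz_i\,x_j)\ne0\,,$$
and likewise $D\sum x_i^2\ne0$ in the isotropic model. So $DY^x=0$ forces $s=1/2$.
\end{proof}

\section{Isotropic power tails}

Let now $J_x=J_y=J_z=J$ have a tail of type (P), normalized by $g_a=1$. Then $DS^a=0$, and the role of $S^a$ passes to the dipole moment $d^a$. On two clusters it becomes $d^a\ot1+1\ot d^a+R\cdot1\ot S^a$. By (\ref{e1}),
\begin{equation}\label{KM}
K=J(R)\,M+\al\frac NR\sum_b\big(d^b\ot S^b-S^b\ot d^b\big)+o(N/R)\,,\qquad M=\sum_bS^b\ot S^b\,,
\end{equation}
and $\ad M$ commutes with $D_1$ and $D_2$. By rotation invariance, the vanishing of $D^nd^a$ does not depend on $a$. Note that
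\begin{equation}\label{Dd}
Dd^x=\sum_{i\ne j}(i-j)\,J(i-j)\,y_iz_j\ne0\,.
\end{equation}

\subsection{A distant site}

\begin{lemma}\label{far}
Let $n\ge2$ and $V=\{0\}$. The part of $D^nd^a$ of bidegree $(n,1)$ is
$$(n-\al)\,N\sum_{b,c}\epsilon^{abc}\,D^{n-1}d^b\ot S_0^c+o(N)\,.$$
\end{lemma}
\begin{proof}
On one site $D_2=0$. Write $K=J(R)M+K'$, where $K'=O(N/R)$. The summand $d^a\ot1$ contributes $nJ(R)\{M,D^{n-1}d^a\ot1\}+o(N)$. This gives the coefficient $n$.

The summand $R\cdot1\ot S_0^a$ is annihilated by $D_1$. Its terms without $K'$ sum to $RJ(R)^n(\ad M)^n(1\ot S_0^a)$, which is $o(N)$ because $n\ge2$ and $\al>1$. The terms with $K'$ and at least one more factor $K'$ or $J(R)M$ are $O(N^2)$. There remains
$$R\,D_1^{n-1}\{K',1\ot S_0^a\}=\al N\sum_bD^{n-1}d^b\ot\{S_0^b,S_0^a\}+o(N)\,,$$
which gives the coefficient $-\al$.
\end{proof}

\begin{predl}\label{nil}
$D^nd^a=0$ for some $n$.
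\end{predl}
\begin{proof}
Assume that $D^nd^a\ne0$ for all $n$.

\noindent{\bf 1.} We show that $q$ is rotation invariant. Choose $\mu$ in (\ref{mu}) so that $\mu(D^{k-1}d^a)=1$. Since $D^{k-1}S^a=0$, we have $f_R(i)=-\al N/R+o(N/R)$. The constant part of $h_R$ does not contribute to (\ref{mu}), for the same reason. So (\ref{mu}) at order $N/R$ says that $\{S^a,q\}$ is a multiple of $D^{k-1}d^{a+\chi}$. But $D\{S^a,q\}=0$, while $D^kd^b\ne0$ for $b=x,y,z$. Hence $\{S^a,q\}=0$ for all $a$.

\noindent{\bf 2.} The symbol $\Gamma=\sum_{i<j}\sum_aS_i^aS_j^a=\frac12\sum_a(S^a)^2$ commutes with $q$ and with all $S^a$. So we may repeat the proof of Proposition \ref{two} with $H-J(R)\Gamma$ in place of $H$. The interaction between the clusters is now $K-J(R)M=O(N/R)$, and the error improves to $o(N/R^2)$.

In the resulting version of (\ref{star}) the kernel is $J(R+j-i)-J(R)$, and $D$ is replaced by a derivation $D+O(N)$ which still annihilates $S^a$. Also $\{S^a,q\}=\{S^a,q'\}=0$. Therefore the terms of the kernel which are free of $i$ or free of $j$ drop out. By (\ref{e2}) we get, for each $a$,
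$$\{d^a,q\}\ot D^{k-1}d^a-(-1)^kD^{k-1}d^a\ot\{d^a,q'\}\to0\,.$$
Hence
\begin{equation}\label{qd}
\{d^a,q\}=\ga\,D^{k-1}d^a\,.
\end{equation}
The constant $\ga$ does not depend on $a$, by rotation invariance, and $\ga\ne0$ by Lemma \ref{inj}.

\noindent{\bf 3.} Take $V=\{0\}$ and write $w_1=\sum_bw^b\ot S_0^b$. In bidegree $(k-1,1)$ the left side of (\ref{qd}) is $R\sum_{b,c}\epsilon^{abc}w^b\ot S_0^c+O(\|w_1\|)$. Lemma \ref{far} applies to the right side, because $k-1\ge2$. It follows that $w_1=O(N/R)$, and then that
$$w^b=\ga\,(k-1-\al)\frac NR\,D^{k-2}d^b+o(N/R)\,.$$
On the other hand, (\ref{wm}) with $m=1$, together with (\ref{KM}) and (\ref{qd}), gives
$$Dw^b=-\al\frac NR\{d^b,q\}+o(N/R)=-\ga\,\al\frac NR\,D^{k-1}d^b+o(N/R)\,.$$
Comparing the two formulae we get $\ga\,(k-1)D^{k-1}d^b=0$, a contradiction.
\end{proof}

\subsection{The inverse square law}

\begin{predl}\label{sec4}
We have $J(r)=1/r^2$ and $s=1/2$.
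\end{predl}
\begin{proof}
Let $n$ be the least integer with $D^nd^a=0$. Then $n\ge2$ by (\ref{Dd}), and $\al=n$ by Lemma \ref{far}.

\noindent{\bf 1.} Suppose that $n\ge3$. We compute the part of $D^nd^a$ of bidegree $(2,n-1)$ up to $o(N/R)$. The terms of second order in $K$ are $O(RN^2)$, which is $o(N/R)$ since $\al\ge3$. The terms of first order are
$$\sum_{t=0}^{n-1}(D_1+D_2)^{n-1-t}\big\{K,\ D^td^a\ot1+1\ot D^td^a\big\}+R\,(D_1+D_2)^{n-1}\{K,1\ot S^a\}\,.$$
Any term in which one tensor factor is a total spin $S^b$ keeps degree one in that factor, and can be dropped. The other terms are multiples of
$$\Omega=\sum_{b,c}\epsilon^{abc}\,Dd^b\ot D^{n-2}d^c\,.$$
This symbol is nonzero, by the minimality of $n$ and because its two summands have different parities. There are three contributions.
\begin{itemize}
\item In $\{K,D^td^a\ot1\}$ only the part $-S^b\ot d^b$ of (\ref{KM}) matters, and only for $t=0,1$. It contributes $-\al\frac NR\,\big((n-1)+1\big)\,\Omega$.
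\item In $\{K,1\ot D^td^a\}$ only the part $d^b\ot S^b$ matters. It contributes $-\al\frac NR\sum_{t=0}^{n-2}(n-1-t)\,\Omega$.
\item In the last term only the part of (\ref{e2}) proportional to $ij$ matters. It contributes $\al(\al+1)\frac NR\,(n-1)\,\Omega$.
\end{itemize}
With $\al=n$ their sum is
$$n\,\frac NR\Big((n+1)(n-1)-\frac{n(n+1)}2\Big)\Omega=\frac{n(n+1)(n-2)}2\,\frac NR\,\Omega\,.$$
This contradicts $D^nd^a=0$. So $n=\al=2$.

\noindent{\bf 2.} By (\ref{D}) and (\ref{Dd}), the vanishing of the coefficient of $x_iz_jz_l$ in $D^2d^x$ means that
$$(2i-j-l)\,J(i-j)J(i-l)=(j-l)\,J(j-l)\,\big(J(i-j)-J(i-l)\big)\,.$$
For $i-j=r\ge1$ and $j-l=1$ this becomes
$$(2r+1)\,J(r)J(r+1)=J(1)\,\big(J(r)-J(r+1)\big)\,.$$
Since $J(r)\ne0$ for large $r$, we have $J(1)\ne0$. Induction gives $J(r)=J(1)/r^2$, and $J(1)=1$ by our normalization.

\noindent{\bf 3.} For $s\ge1$ the part of $D^2d^x$ which is quadratic in the site $i$ and linear in the site $j$ equals
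$$-(i-j)\,J(i-j)^2\,x_i\,(x_ix_j+y_iy_j+z_iz_j)\ne0\,.$$
Hence $s=1/2$.
\end{proof}

Propositions \ref{sec3} and \ref{sec4} prove the ``only if'' part of Theorem \ref{main}.

\section{Examples}

\subsection{The integrable chains}

The cubic charges of the three models are known on a ring \cite{I,SZ,CM}. We check that they are conserved on $\mathbb Z$ in the sense used here. Let $s=1/2$. Put $\zeta(r)=1/r$ for (I) and $\zeta(r)=\coth\kappa r$ for (II) and (III). We abbreviate $\zeta_{ij}=\zeta(i-j)$, $\sh_{ij}=\sinh\kappa(i-j)$ and $\ch_{ij}=\cosh\kappa(i-j)$.

\begin{predl}\label{suff}
For each of the models (\ref{list}), the sum over distinct sites
\begin{equation}\label{Q3}
Q=\sum_{i,j,l}q(i,j;l)\,S_i^xS_j^yS_l^z\,,\qquad q(i,j;l)=J_x(i-j)\,(\zeta_{il}-\zeta_{jl})\,,
\end{equation}
is a conserved charge of degree three.
\end{predl}
\begin{proof}
In the three cases the coefficient $q(i,j;l)$ equals
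\begin{equation}\label{coef}
\frac1{(i-j)(j-l)(l-i)}\,,\qquad\frac1{\sh_{ij}\sh_{jl}\sh_{li}}\,,\qquad\frac{\ch_{ij}}{\sh_{ij}\sh_{jl}\sh_{li}}\,.
\end{equation}
So $Q$ is nonzero and satisfies (\ref{Q}). For spin $1/2$ the commutator $[H,Q]$ has only parts of degree four and two. The part of degree four vanishes by the identities in the Appendix.

The part of degree two has parity $0$ and is translation invariant. So it is of the form $\sum_a\sum_{i<j}F_a(j-i)S_i^aS_j^a$, and it is even under the reflection $i\to-i$. But $H$ is even and $Q$ is odd under this reflection. Hence this part vanishes too.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Non-integrable chains}

By Theorem \ref{main}, the following chains have no conserved charge of degree three or higher, with or without a magnetic field.

{\bf 1.} The Heisenberg chain with $J(r)=r^{-\al}$, for every $\al>1$ other than $\al=2$. For $\al>2$ these are the chains studied in \cite{Anand} as perturbations of the Inozemtsev chain.

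{\bf 2.} The chains with $J_a(r)=g_ar^{-\al}$, $\al>1$, where at least two of the $g_a$ are nonzero and the three are not all equal. They include the dipolar XY chain. They also include the XXZ chain with inverse square couplings, which was considered by Haldane \cite{HS} and for which numerical diagonalization suggests non-integrability \cite{KL}.

{\bf 3.} The chains with $J_a(r)=g_a\,r^{-\beta}e^{-\kappa r}$, $\kappa>0$, where at least two of the $g_a$ are nonzero.

{\bf 4.} Every chain obtained from (I), (II) or (III) by changing finitely many couplings.

{\bf 5.} The chains (I), (II) and (III) with spin $s\ge1$ or with classical spins. In particular, classical tops held at the lattice points do not form an integrable chain, although the same tops are integrable when they are free to move \cite{GSZ}.

\section{Discussion}

No Lax pair or $R$-matrix was assumed above. The derivative of the XXZ $r$-matrix appeared as the solution of the single equation $DY^x=0$, and its spectral parameter is scaled by the decay rate of the tail. A fully anisotropic solution does not occur. This agrees with the construction of \cite{GSZ,SZ}, where the XYZ exchange operator is an elliptic function and cannot decay at infinity.

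Several classes of chains lie outside Theorem \ref{main}. We have not treated tails of Ising type, where only one $g_a$ is nonzero, nor tails which are irregular or decay faster than exponentially. Antisymmetric exchange is absent from (\ref{H}). If it is allowed, the list must grow, since the non-relativistic limit of the deformed Inozemtsev chain \cite{KL2} contains such terms. The $q$-deformed chains \cite{KL2,MZ} have multi-spin interactions, and for $s\ge1$ one could add higher multipole exchange. Finally, the theorem concerns charges of bounded degree and says nothing about charges with unboundedly many spins in a term.

The derivation of Proposition \ref{two} uses only that $H$ is a sum of decaying pair interactions which are linear in each spin. So it should also apply to ${\rm gl}_N$ spins and to lattices of higher dimension. For ${\rm gl}_N$ it is natural to ask whether the analogue of the equation $DY^x=0$ leads back to the associative Yang-Baxter equation.

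\section{Appendix: Four-site identities}
\renewcommand{\theequation}{A.\arabic{equation}}

We show that $Dq=0$ for $s=1/2$ and $q=\sum q(i,j;l)\,x_iy_jz_l$ given by (\ref{Q3}). The labels $1,2,3,4$ denote arbitrary distinct sites, and $J_a(12)$ is the coupling between the sites $1$ and $2$.

By (\ref{D}), each monomial in $Dq$ has two spin labels, each occurring twice. In the models (I) and (II) the coefficient (\ref{coef}) is totally antisymmetric, so $q$ is rotation invariant and it suffices to consider $x_1x_2y_3y_4$. In the model (III), $q$ is invariant under rotations about the $z$ axis, and we must also consider $z_1z_2x_3x_4$.

\noindent\underline{The monomial $x_1x_2y_3y_4$.} It arises only from $Dz_l=\sum_mJ_x(l-m)(x_ly_m-y_lx_m)$. Its coefficient is
\begin{equation}
J_x(13)J_x(24)\Big[(\zeta_{12}-\zeta_{32})-(\zeta_{14}-\zeta_{34})+(\zeta_{21}-\zeta_{41})-(\zeta_{23}-\zeta_{43})\Big]+(3\leftrightarrow4)\,.
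\end{equation}
This vanishes because $\zeta$ is odd.

\noindent\underline{The monomial $z_1z_2x_3x_4$ in the model (III).} It arises only from $Dy_j$, and its coefficient is $T_z+T_x$, where
\begin{align}
T_z&=\big(J_z(13)-J_z(14)\big)\,q(3,4;2)+\big(J_z(23)-J_z(24)\big)\,q(3,4;1)\,,\\
T_x&=J_x(13)\,q(4,1;2)+J_x(23)\,q(4,2;1)+(3\leftrightarrow4)\,.
\end{align}
Put $P=\sh_{13}\sh_{14}\sh_{23}\sh_{24}$. From $\sh_{14}^2-\sh_{13}^2=\sh_{34}\sh_{13}\sh_{14}(\zeta_{13}+\zeta_{14})$, and the same identity with $1$ replaced by $2$, we get
\begin{equation}
P\,T_z=-\ch_{34}\,(\zeta_{13}+\zeta_{14}+\zeta_{23}+\zeta_{24})\,.
\end{equation}
Next, using $\ch_{i4}=\ch_{i3}\ch_{34}+\sh_{i3}\sh_{34}$ for $i=1,2$, we find that $P$ times the first two terms of $T_x$ equals
\begin{equation}
\frac{\zeta_{23}\,\ch_{24}\,\sh_{13}-\zeta_{13}\,\ch_{14}\,\sh_{23}}{\sh_{12}}=\ch_{34}\,(\zeta_{13}+\zeta_{23})+\sh_{34}\,.
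\end{equation}
Adding the same expression with $3$ and $4$ interchanged gives $P\,T_x=-P\,T_z$, as required.

\begin{small}
\begin{thebibliography}{99}

\bibitem{GSZ} A. Grekov, I. Sechin, A. Zotov, {\em Generalized model of interacting integrable tops}, arXiv:1905.07820.

\bibitem{HS} F.D.M. Haldane, Phys. Rev. Lett. 60 (1988) 635; B.S. Shastry, Phys. Rev. Lett. 60 (1988) 639.

\bibitem{I} V.I. Inozemtsev, J. Stat. Phys. 59 (1990) 1143; Lett. Math. Phys. 36 (1996) 55.

\bibitem{FK} T. Fukui, N. Kawakami, Phys. Rev. Lett. 76 (1996) 4242.

\bibitem{SZ} I. Sechin, A. Zotov, {\em $R$-matrix-valued Lax pairs and long-range spin chains}, Phys. Lett. B 781 (2018) 1.

\bibitem{KL} R. Klabbers, J. Lamers, {\em Landscapes of integrable long-range spin chains}, arXiv:2405.09718.

\bibitem{Ch} O. Chalykh, {\em Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem{CM} O. Chalykh, M. Matushko, {\em $R$-matrix Dunkl operators and spin Calogero-Moser system}, arXiv:2509.18989.

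\bibitem{GM} M.P. Grabowski, P. Mathieu, {\em Integrability test for spin chains}, J. Phys. A 28 (1995) 4777.

\bibitem{Sh} N. Shiraishi, {\em Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, Europhys. Lett. 128 (2019) 17002.

\bibitem{YCS} M. Yamaguchi, Y. Chiba, N. Shiraishi, {\em Proof of the absence of local conserved quantities in general spin-1/2 chains with symmetric nearest-neighbor interaction}, arXiv:2411.02163.

\bibitem{SY} N. Shiraishi, M. Yamaguchi, {\em Dichotomy theorem separating complete integrability and non-integrability of isotropic spin chains}, preprint (2025).

\bibitem{Ho} A. Hokkyo, {\em Integrability from a single conservation law in quantum spin chains}, preprint (2025).

\bibitem{Anand} S. Anand, J. Kemp, J. Wei, C.D. White, M.P. Zaletel, N.Y. Yao, {\em Robustness of Kardar-Parisi-Zhang-like transport in long-range interacting quantum spin chains}, arXiv:2602.15933.

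\bibitem{KL2} R. Klabbers, J. Lamers, {\em The deformed Inozemtsev spin chain}, arXiv:2306.13066.

\bibitem{MZ} M. Matushko, A. Zotov, {\em Elliptic generalization of integrable $q$-deformed anisotropic Haldane-Shastry long-range spin chain}, Nonlinearity 36 (2023) 319; arXiv:2202.01177.

\end{thebibliography}
\end{small}

\end{document}
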